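\documentclass[11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{rem}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hyp}{\mathbb{H}^2}
\newcommand{\R}{\mathcal{R}}
\newcommand{\SK}{\mathcal{S}(K)}
\newcommand{\HFK}{\widehat{HFK}}

\title{Symplectic instanton homology of $(1,1)$ knots\\ from the exact triangle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lewallen proved that the symplectic instanton homology $\SK$ of a $(1,1)$ knot $K\subset S^3$ has the same rank as its knot Floer homology. His proof rests on Smith's comparison of the Fukaya categories of a genus 2 surface and of an intersection of two quadrics. We give a direct proof, using Seidel's exact triangle and two short inductions on arcs in a sphere with six marked points.
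\end{abstract}

\section{Introduction and statements of main results}

A level surface of a suitable Morse function cuts a 3-manifold into two pieces, each described by a set of attaching curves. If the surface is assigned a symplectic manifold, and each set of curves a Lagrangian submanifold, then Lagrangian Floer homology gives a candidate for an invariant of the 3-manifold. Symmetric products of the surface lead in this way to Heegaard Floer homology, and to the knot invariant $\HFK(K)$ \cite{OS}. Spaces of twisted $SU(2)$ representations lead to the Floer field theory of Wehrheim and Woodward \cite{WWfield}.

In his thesis \cite{Lew}, Lewallen used the second theory to define the \textbf{symplectic instanton knot homology} $\SK$ (see Definition \ref{def:S}), and conjectured that it always has the same rank as $\HFK(K)$. Our subject is Theorem 1 of that thesis, which confirms the conjecture for $(1,1)$ knots, the knots with a doubly-pointed Heegaard diagram of genus 1. (The later chapters of \cite{Lew}, on the Jones polynomial and on orderability, are independent of it, and we do not discuss them.)

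\begin{theorem}[main theorem]\label{main}
If $K\subset S^3$ is a $(1,1)$ knot, then $\dim \SK\otimes\C=\dim\HFK(K)\otimes\C$.
\end{theorem}

Once the definitions are unwound, this is a statement about the twisted representation space $\R$ of a genus 2 surface $\Sigma$. A non-separating curve $\alpha\subset\Sigma$ determines two Lagrangian spheres in $\R$, which we call the spheres over $\alpha$. Write $i(\alpha,\beta)$ for the geometric intersection number.

\begin{theorem}[intersection formula]\label{formula}
Let $\alpha,\beta\subset\Sigma$ be non-isotopic, non-separating simple closed curves, and let $A,B\subset\R$ be spheres over them. Then $\dim HF(A,B;\C)=i(\alpha,\beta)$.
\end{theorem}

Lewallen obtains the formula from Smith's equivalence between the split-closed derived Fukaya category of $\Sigma$ and a summand of that of $\R$ \cite{Smith}, and we know of no other proof. Smith embeds both categories in the Fukaya category of a blow-up of $\mathbb{CP}^5$, using quilts, split-generation, and finite determinacy of $A_\infty$ structures. We use none of this comparison. Instead we resolve one curve into two simpler ones. The exact triangle then gives an upper bound on Floer homology, which is sharp exactly when one of its maps vanishes. We show that this map factors through the Floer homology of two disjoint spheres.

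Several of the ideas have antecedents. The model for Theorem \ref{formula} is Khovanov and Seidel's formula for $A_n$ Milnor fibers \cite{KS}. Qiu \cite{Qiu} and Qiu--Zhou \cite{QZ} prove such formulas in 3-Calabi--Yau categories of marked surfaces, with the help of explicit complexes. Induction by splitting arcs, and the composition of morphisms attached to adjacent angles, both appear in their work. Keating \cite{Keating} derives intersection-type inequalities from the exact triangle. Our Lemma \ref{interpolate} is a variant of the interpolation of arcs used by Honda, Kazez and Mati\'c \cite{HKM}, and by Ito and Kawamuro \cite{IK}, to study right-veering maps. The two spheres over a curve are well known (see \cite[\S2.1]{Smith}), and Daemi and Scaduto \cite{DS} study their intersections by gauge theory. For gauge-theoretic instanton homology of $(1,1)$ knots, Li and Ye \cite{LY} proved the upper bound corresponding to Theorem \ref{main}.

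\section{Twisted $SU(2)$ representations and the exact triangle}

Let $\Sigma$ be a closed, oriented surface of genus 2 with a basepoint $o$. A \textbf{curve} will mean a non-separating simple closed curve. Let $\R$ be the space of conjugacy classes of representations $\rho:\pi_1(\Sigma\setminus o)\to SU(2)$ with holonomy $-I$ around $o$. In terms of standard generators,
\[
\R=\{(P_1,Q_1,P_2,Q_2)\in SU(2)^4:\ [P_1,Q_1][P_2,Q_2]=-I\}/SU(2).
\]
This is a closed, simply-connected, monotone symplectic 6-manifold with minimal Chern number 2 \cite{WWfield}. Lagrangian spheres in $\R$ therefore have Floer homology groups $HF(A,B)$, invariant under Hamiltonian isotopy, with an associative product $HF(B,C)\otimes HF(A,B)\to HF(A,C)$. We take coefficients in $\C$ and ignore gradings.

\begin{defn}[spheres over a curve]
For a curve $\alpha\subset\Sigma\setminus o$, the \textbf{spheres over $\alpha$} are the two disjoint subsets $L^\pm(\alpha)=\{[\rho]\in\R:\rho(\alpha)=\pm I\}$.
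\end{defn}

Choose generators with $\rho(\alpha)=P_1$. If $P_1=\pm I$ then $[P_2,Q_2]=-I$, so $(P_2,Q_2)$ is conjugate to the pair of quaternions $(\mathbf i,\mathbf j)$, whose stabilizer is the center. Thus $L^\pm(\alpha)$ is a 3-sphere, parametrized by $Q_1$. It is the Lagrangian which \cite{WWfield} assigns to a 2-handle attached along $\alpha$, the sign recording how the bundle extends over the handle. Sliding $\alpha$ across $o$ exchanges the two spheres, so the unordered pair depends only on the isotopy class of $\alpha$ in $\Sigma$.

\begin{lemma}\label{small}
Let $A,B$ be spheres over curves $\alpha,\beta$. If $\alpha$ and $\beta$ are disjoint and not isotopic in $\Sigma$, then $A\cap B=\emptyset$. If $\alpha$ and $\beta$ meet transversely in one point, then so do $A$ and $B$.
\end{lemma}

\begin{proof}
In genus 2, two disjoint curves which together separate must cobound an annulus. So in the first case we may take the holonomies along $\alpha,\beta$ to be $P_1,P_2$, and the relation prevents both from being central. In the second case take them to be $P_1,Q_1$. Prescribing central values for both leaves one point of $\R$. The tangent spaces to $A$ and $B$ there are obtained by varying $Q_1$ and $P_1$ respectively. They are independent, because conjugation does not move central elements.
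\end{proof}

We use two standard facts about the symplectic Dehn twist $\tau_A$ along a Lagrangian sphere $A$.

\begin{theorem}[Seidel \cite{Seidel}; in the monotone case {\cite[Theorems 1.3 and 1.4]{WWtri}}]\label{seidel}
For Lagrangian spheres $A,B,X\subset\R$ there is an exact triangle
\[
HF(A,B)\otimes HF(X,A)\longrightarrow HF(X,B)\longrightarrow HF(X,\tau_AB)\longrightarrow\cdots
\]
whose first map is the product.
\end{theorem}

\begin{theorem}[Callahan, Seidel; see {\cite[\S3]{WWtri}}]\label{twist}
The Dehn twist $t_\alpha$ along a curve $\alpha\subset\Sigma\setminus o$ acts on $\R$ as $\tau_{L^-(\alpha)}$, up to Hamiltonian isotopy.
\end{theorem}

Orientation conventions decide whether $t_\alpha$ is the left- or the right-handed twist. We need only that the handedness is the same for all $\alpha$.

\section{Arcs and a factorization lemma}

\subsection{From curves to arcs}

Fix a hyperbolic metric on $\Sigma$. Its quotient $O$ by the hyperelliptic involution is a sphere with six cone points, each of angle $\pi$. The involution preserves every simple closed geodesic, and has two fixed points on each non-separating one \cite{HS}.

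\begin{defn}[paths and arcs]
A \textbf{path} is an embedded interval in $O$ which joins two distinct cone points and contains no others. An \textbf{arc} is a geodesic path.
\end{defn}

The preimage of a path in $\Sigma$ is a curve, so we may speak of the spheres over a path. Arcs correspond bijectively to isotopy classes of curves. In particular, every path has a \textbf{straightening}, the arc giving the same isotopy class. To find it, lift the path to $\Hyp$, join the endpoints of the lift by a geodesic segment, and project. (The curve is represented by the product of the half-turns about these two endpoints, and the axis of this product passes through both.) The full preimage of an arc in $\Hyp$ is a union of disjoint complete geodesics, the \textbf{lines over} the arc.

For distinct arcs $a,b$, the corresponding closed geodesics are in minimal position, so their intersection number is
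\begin{equation}\label{count}
i(a,b)=2\,\#\{\text{interior crossings}\}+\#\{\text{common endpoints}\}.
\end{equation}
For paths, the right side is an upper bound for the intersection number of the straightenings.

Suppose that paths $a,b$ meet only at a common endpoint $p$. Given a sense of rotation on $O$, let $a*b$ be the path obtained by pushing $a\cup b$ slightly off $p$, into the angle from $a$ to $b$. The preimages $\alpha,\beta$ of $a,b$ cross once, and the preimage of $a*b$ is one of the two resolutions $t_\alpha^{\pm1}(\beta)$ of this crossing. We fix the sense of rotation for which it is $t_\alpha(\beta)$.

Apart from associativity, the next lemma contains all the Floer theory that we will use.

\begin{lemma}\label{rules}
Let $a,b$ be paths.
\begin{enumerate}
\item $HF(A,B)=0$ if $A,B$ lie over disjoint paths, or are the two different spheres over one path.
\item If $a,b$ meet only at one common endpoint, and $A,B$ lie over them, then $HF(A,B)$ is one-dimensional. If $f$ is a generator, there is a sphere $E$ over $a*b$ with an exact triangle
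\[
HF(X,A)\xrightarrow{\ f\,\cdot\ }HF(X,B)\longrightarrow HF(X,E)\longrightarrow\cdots
\]
for every Lagrangian sphere $X$. Each sphere over $a*b$ arises from some choice of $A,B$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part 1 and the dimension in part 2 follow from Lemma \ref{small} and the disjointness of $L^+$ and $L^-$. Let $\alpha,\beta\subset\Sigma\setminus o$ be curves representing $a,b$. Sliding $\alpha$ across $o$ if necessary, we have $A=L^-(\alpha)$. The twist $t_\alpha$ carries the two spheres over $\beta$ to the two spheres over $t_\alpha(\beta)$. Now apply Theorems \ref{seidel} and \ref{twist}.
\end{proof}

\subsection{Factoring through an intermediate arc}

\begin{lemma}[interpolation]\label{interpolate}
Let $a,c$ be distinct arcs with a common endpoint $p$, and suppose that they meet again. Let $c_0$ be the segment of $c$ from $p$ to its first return to $a$, and let $D$ be either of the two components of $O\setminus(a\cup c_0)$. Then $D$ contains a cone point, and there is an arc $a'$ starting at $p$ with
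\[
a'\setminus\{p\}\subset D\qquad\text{and}\qquad i(a',c)<i(a,c).
\]
\end{lemma}

\begin{proof}
Cutting $O$ along $a\cup c_0$ gives two closed disks, one occupying each of the angles between $a$ and $c$ at $p$. Each has geodesic boundary apart from two corners, at the ends of $c_0$. (If the boundary runs all the way around the far end of $a$, its angle there is $\pi$.) By Gauss--Bonnet there are no hyperbolic bigons, so $D$ contains a cone point $r$.

Suppose that $a$ and $c$ have $k$ interior crossings. These cut $c$ into $k+1$ pieces, the first of which is $c_0$. The pieces which enter $D$ are disjoint chords of this disk, except that the last piece may be a slit ending at a cone point in $D$. Draw a path in $D$ from $p$ to $r$ which crosses each chord at most once, and meets the slit at most at $r$. Let $a'$ be its straightening.

The lines over $a$ cut $\Hyp$ into convex regions, and the lifts of $c_0$ are non-crossing geodesic chords of these regions. Hence each component of the preimage of $D$ is convex. Our path lifts to one running from a boundary point of such a component to an interior point, so $a'\setminus\{p\}\subset D$.

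Finally we apply \eqref{count}. If $c$ shares both endpoints with $a$, there are at most $k$ chords and no slit, so $i(a',c)\le 2k+1<2k+2=i(a,c)$. Otherwise there are at most $k-1$ chords, so $i(a',c)\le 2(k-1)+2<2k+1=i(a,c)$.
\end{proof}

In the following lemma, $c$ may cross $a$ and $b$ any number of times. Only its initial direction matters.

\begin{lemma}[factorization]\label{factor}
Let $a,b$ be arcs meeting only at a common endpoint $p$, and let $c$ be an arc which leaves $p$ strictly inside the angle from $a$ to $b$. Then for any spheres $A,B,C$ over $a,b,c$, the product
\[
HF(C,B)\otimes HF(A,C)\longrightarrow HF(A,B)
\]
is surjective.
\end{lemma}

\begin{proof}
Suppose first that $c$ meets $a\cup b$ only at $p$. Then $c*b$ is disjoint from $a$. In the triangle of Lemma \ref{rules} for the pair $(C,B)$, with $X=A$, the third term therefore vanishes. So multiplication by a generator of $HF(C,B)$ is an isomorphism $HF(A,C)\to HF(A,B)$.

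In general we induct on $i(a,c)+i(b,c)$. Let $c_0$ be the segment of $c$ from $p$ to its first return to $a\cup b$, and suppose that it ends on $a$. Apply Lemma \ref{interpolate} to the component $D$ which occupies the angle from $a$ to $c$. The set $b\setminus\{p\}$ misses $a\cup c_0$ and starts in the other component, so it misses $D$. Hence the new arc $a'$ meets $a\cup b$ only at $p$, and the four arcs leave $p$ in the order $a,a',c,b$.

Choose a sphere $A'$ over $a'$. By the first paragraph, every element of $HF(A,B)$ is a product $gf$ with $f\in HF(A,A')$ and $g\in HF(A',B)$. By induction, applied to $a',c,b$, the class $g$ is a sum of products passing through $C$. By associativity, so is $gf$.

If instead $c_0$ ends on $b$, apply Lemma \ref{interpolate} to $b$ and the angle from $c$ to $b$. This gives arcs in the order $a,c,b',b$. Factor through a sphere $B'$ over $b'$ as before, and apply the inductive hypothesis to the factor in $HF(A,B')$.
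\end{proof}

\section{Floer homology and intersection numbers}

\begin{proof}[Proof of Theorem \ref{formula}]
Let $X,E$ be spheres over distinct arcs $x,e$. We prove that $\dim HF(X,E)=i(x,e)$ by induction on $i(x,e)$. Lemma \ref{rules} covers the values 0 and 1, so assume that $i(x,e)\ge2$.

\medskip\noindent\textbf{Step 1: an auxiliary arc.}
We claim that there is an arc $c$, either equal to $x$ or disjoint from it, which has an endpoint $p\notin e$ and crosses the interior of $e$.

If $x$ has an endpoint off $e$, take $c=x$; by \eqref{count} there is an interior crossing. Otherwise $x$ and $e$ have the same endpoints. Let $e_0$ be the segment of $e$ from one of them to its first return to $x$. By Lemma \ref{interpolate}, both components of $O\setminus(x\cup e_0)$ contain a cone point. Join these two points by a path disjoint from $x$, and let $c$ be its straightening. Then $c$ is disjoint from $x$, so it must cross $e_0$. This proves the claim.

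In either case, Lemma \ref{rules} provides a sphere $C$ over $c$ with
\begin{equation}\label{zero}
HF(X,C)=0.
\end{equation}
When $c=x$, we take $C$ to be the sphere over $x$ other than $X$.

\medskip\noindent\textbf{Step 2: splitting $e$.}
Let $\eta$ be the segment of $c$ from $p$ to its first point on $e$, which is interior to $e$. Draw two paths $a_0,b_0$ from $p$, running along the two sides of $\eta$ and then alongside $e$ to its two endpoints. Label them so that $\eta$ lies in the angle from $a_0$ to $b_0$. They meet only at $p$, and $a_0*b_0$ straightens to $e$. Let $a,b$ be their straightenings.

Lift $\eta\cup e$ to a T-shaped figure $\tilde\eta\cup\tilde e\subset\Hyp$. Its convex hull is a triangle $\Delta$ with base $\tilde e$, whose other two sides project to $a$ and $b$. The angle at the apex contains $\tilde\eta$, and is smaller than the cone angle $\pi$. So $a,c,b$ are distinct and leave $p$ in this order. Since $i(a,b)\le1$, the arcs $a$ and $b$ meet only at $p$.

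Now consider a line over $x$ which meets $\Delta$. If it misses $\tilde\eta$, it meets the base and exactly one other side, either both at their common vertex or both at interior points. If it meets $\tilde\eta$, then $c=x$ and the line contains $\tilde\eta$. In that case it meets the base at an interior point and each of the other sides at an endpoint. In particular no such line contains a side of $\Delta$, so $a,b\ne x$. Adding up the contributions of these lines to \eqref{count} gives
\begin{equation}\label{add}
i(x,e)=i(x,a)+i(x,b).
\end{equation}
Both summands are positive, because $a$ and $b$ each share an endpoint with $x$: this is $p$ if $c=x$, and an endpoint of $e$ otherwise. So the inductive hypothesis applies to $a$ and to $b$.

\medskip\noindent\textbf{Step 3: the triangle splits.}
Lemma \ref{rules}, applied to $a_0,b_0$, gives spheres $A,B$ over $a,b$ and an exact triangle
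\[
HF(X,A)\xrightarrow{\ f\,\cdot\ }HF(X,B)\longrightarrow HF(X,E)\longrightarrow\cdots.
\]
By Lemma \ref{factor}, the first map is a sum of maps which factor through $HF(X,C)$. By \eqref{zero}, it vanishes. Using induction and \eqref{add}, we conclude that
\[
\dim HF(X,E)=\dim HF(X,A)+\dim HF(X,B)=i(x,a)+i(x,b)=i(x,e).\qedhere
\]
\end{proof}

\section{Application to $(1,1)$ knots}

For a knot $K\subset S^3$, attach a thickened annulus to the exterior of $K$ along two meridional sutures. The result is a cobordism $M_K$ from a torus to a torus, which we equip with a $U(2)$ bundle of degree 1 on each end. The moduli space of such a torus is a point. Floer field theory \cite{WWfield} assigns to $M_K$ a functor $\Phi(M_K)$ from the extended Donaldson--Fukaya category of this point to itself.

\begin{defn}[symplectic instanton knot homology, \cite{Lew}]\label{def:S}
$\SK=\operatorname{Hom}(\Phi(M_K)\,\mathrm{pt},\mathrm{pt})$.
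\end{defn}

By the construction of $\Phi$, this is the quilted Floer homology of the sequence of Lagrangian correspondences given by any decomposition of $M_K$ into elementary cobordisms. When there are just two pieces, it is the ordinary Floer homology of two Lagrangians in the moduli space of the middle surface.

\subsection{Proof of the main theorem}

Let $(T^2,\alpha,\beta,z,w)$ be a doubly-pointed Heegaard diagram for $K$, and let $F$ be the complement in $T^2$ of small disks around $z$ and $w$. Isotope $\alpha$ and $\beta$ in $F$ so that they are transverse and form no bigon there. Joining the two boundary circles of $F$ by an annulus gives a genus 2 surface $\Sigma$. The curves $\alpha,\beta$ have algebraic intersection number $\pm1$, so they are non-separating and non-isotopic in $\Sigma$.

The exterior of $K$ is $F\times[-1,1]$ with 2-handles attached along $\alpha\times\{-1\}$ and $\beta\times\{1\}$, and its sutures are $\partial F\times[-1,1]$. Therefore $M_K$ is $\Sigma\times[-1,1]$ with the same two handles attached. The surface $\Sigma\times\{0\}$ cuts it into two elementary cobordisms, whose Lagrangians are a sphere over $\alpha$ and a sphere over $\beta$. By Theorem \ref{formula},
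\[
\dim\SK\otimes\C=i(\alpha,\beta).
\]

A bigon between $\alpha$ and $\beta$ in $\Sigma$ would either lie in $F$ or contain the added annulus. We have excluded the first possibility, and the second is impossible because the core of the annulus is non-separating. It follows that $|\alpha\cap\beta|=i(\alpha,\beta)$, and that a lift of $\alpha$ and a lift of $\beta$ to the universal cover of $\Sigma$ meet at most once \cite[\S1.2]{FM}.

The complex computing $\HFK(K)$ is freely generated by $\alpha\cap\beta$, and its differential counts holomorphic Whitney disks in $T^2\setminus\{z,w\}$ between generators of different parity \cite{OS}. Such a disk could be retracted into $F$ and lifted to the universal cover of $\Sigma$, giving lifts of $\alpha$ and $\beta$ which meet twice. So the differential is zero, and
\[
\dim\HFK(K)\otimes\C=|\alpha\cap\beta|=i(\alpha,\beta).
\]
This proves Theorem \ref{main}.\qed

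\begin{rem}
The exact triangle of \cite{WWtri} comes from a mapping cone over $\Z$, so our argument works over every field. By universal coefficients, $\SK$ is then a free abelian group, and $\SK\cong\HFK(K)$ as ungraded groups for every $(1,1)$ knot $K\subset S^3$.
\end{rem}

\end{document}
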